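\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\dd}{{\mathfrak d}}
\newcommand{\cc}{{\mathfrak c}}
\newcommand{\hh}{{\mathfrak h}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\aaa}{{\mathfrak a}}
\newcommand{\BB}{{\cal B}}
\newcommand{\DD}{{\cal D}}
\newcommand{\KK}{{\cal K}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\op}{{\rm op}}

\begin{document}
\begin{center}
{\LARGE{\bf Classification of modules for the Lie algebra of derivations
of a simple quantum torus}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $A$ be a simple quantum torus in $d$ variables and $L$ its Lie algebra
of inner derivations. For $d=2$ this is the sine algebra. We determine all
prime ideals of $U(L)$ and all irreducible $L$-modules with non-zero
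annihilator. They come from tensor powers of $A$ and of its opposite algebra.

We then list the irreducible ${\rm Der}A$-modules with bounded weight
multiplicities, and prove that every other irreducible module with finite
dimensional weight spaces is a highest weight module. For generic
parameters and every $d\geq 2$ this gives a complete classification.
\end{abstract}

\section*{Introduction}

\quad
The Virasoro algebra, the central extension of the vector fields on a
circle, is the basic symmetry of conformal field theory. Its irreducible
modules with finite dimensional weight spaces were classified by Mathieu
(Ref.~13). For the $d$-dimensional torus, Eswara Rao classified the modules
of this kind on which the functions also act (Ref.~4). He conjectured that,
without the functions, only tensor fields and highest weight modules occur.
Billig and Futorny proved this in Ref.~2.

The torus has a non-commutative deformation, the quantum torus $A$, with
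relations $t_it_j=q_{ij}t_jt_i$. Quantum tori are coordinate rings of
extended affine Lie algebras (Ref.~1). For $d=2$ the inner derivations form
the sine algebra of Ref.~7, which deforms the area preserving vector fields
and is also known as the $q$-analog of the Virasoro algebra (Ref.~8). The
same classification problem arises for ${\rm Der}A$. When the $q_{ij}$ are
roots of unity, $A$ is finite over a Laurent polynomial ring, and the
commutative theory has been carried over in Refs.~5, 10 and 21.

We treat the opposite case, in which $A$ is simple. Here the commutative
method has no starting point: ${\rm Der}A$ has no graded Witt subalgebra,
and the centre of $A$ is $\C$. For $d=2$, highest weight modules and modules
of non-zero level were studied in Refs.~6 and 9, and modules with weight
multiplicities at most one in Ref.~20. To our knowledge the modules with
bounded multiplicities have not been classified for any simple quantum
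torus.

We obtain their classification from a result which does not involve
weights. The Lie algebra $L$ of inner derivations acts on every module over
$A^{\otimes a}\otimes(A^{\op})^{\otimes b}$. Theorems (1.4) and (1.5) say
that this construction accounts for every non-zero prime ideal of $U(L)$,
and for every irreducible $L$-module which is not faithful over $U(L)$.
Thus a single non-trivial relation among the operators of an irreducible
module forces it to come from the associative product of $A$. The nearest
result we know is the classification of primitive ideals of
$U(s\ell_\infty)$ by Penkov and Petukhov (Ref.~16). For recent work on
ideals for the Witt algebra and for loop algebras see Refs.~17 and 18.

Theorem (1.8) treats modules with finite dimensional weight spaces, and
allows a central extension. The bounded ones have multiplicities at most
one. The others are highest weight modules, and they can exist only when
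the commutation factors on some hyperplane of $\Z^d$ are roots of unity.
So for generic parameters and $d\geq 3$ there are none, in contrast with the
commutative torus.

Some ideas are borrowed. The module $N'$ of Section 3 is a localized version
of the coinduced module of Ref.~2. The operators $e_{\lambda\mu}$ exploit the
familiar realization of difference operators by infinite matrices. The cone
argument of Section 5 follows the pattern of Refs.~11, 13 and 14. Part (3)
of Theorem (1.8) is essentially known (Refs.~3, 6 and 9), and we include a
proof for completeness.

Two cases are left open. If $d\geq 3$ and a hyperplane as above exists, we do
not determine which highest weight modules have finite multiplicities. We
also do not treat quantum tori which are not simple.

\section*{1. Section}

\paragraph*{(1.1)} Fix $d\geq 2$ and put $\Gamma=\Z^d$. Let
$\beta:\Gamma\times\Gamma\to\C^*$ be a bicharacter with $\beta(r,r)=1$, and
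put $q=\beta^2$. The quantum torus $A$ has basis $t^r$, $r\in\Gamma$, and
product $t^rt^s=\beta(r,s)t^{r+s}$. Thus $t^rt^s=q(r,s)t^st^r$, and $q_{ij}$
is the value of $q$ on the standard basis. The algebra $A$ is a Noetherian
domain whose units are the monomials, that is, the non-zero multiples of
the $t^r$.

Put $r^\perp=\{s\mid q(r,s)=1\}$. {\it We assume throughout that
$r^\perp\neq\Gamma$ for all $r\neq 0$}, which means that $A$ is simple.
Applying the assumption to the multiples of $r$, we see that $r^\perp$ has
infinite index. So $\Gamma$ is not a finite union of such subgroups, and
$q(r,\Gamma)$ contains an element which is not a root of unity.

\paragraph*{(1.2)} As a Lie algebra $A=\C\oplus L$, where $L$ is spanned by
the $t^r$ with $r\neq0$. We have ${\rm Der}A=L\oplus\hh$, where $\hh$ is
spanned by the degree derivations (Ref.~1). Let $\cc=\C\otimes\Gamma$ and
$c(r)=1\otimes r$. The central extension $\dd=L\oplus\cc\oplus\hh$ of
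${\rm Der}A$ is defined by
$$[t^r,t^s]=\langle r,s\rangle t^{r+s}+\delta_{r+s,0}\,c(r),\qquad
\langle r,s\rangle=\beta(r,s)-\beta(s,r).$$
For any $r\neq 0$, the $t^s$ with $s\notin r^\perp$ generate $L$. Indeed, if
$0\neq p\in r^\perp$ and $s\notin r^\perp\cup p^\perp$, then
$[t^s,t^{p-s}]$ is a non-zero multiple of $t^p$. We write $U=U(L)$.

\paragraph*{(1.3)} For integers $a,b\geq0$ put
$$T(a,b)=A^{\otimes a}\otimes(A^{\op})^{\otimes b},\qquad
E(a,b)=T(a,b)^{S_a\times S_b}.$$
Then $T(a,b)$ is a simple quantum torus, and non-trivial permutations act on
it by outer automorphisms. If a finite group acts by outer automorphisms on
a simple unital $\C$-algebra, then the fixed ring is simple and the algebra
is a finitely generated module over it (Ref.~15, Chapter 2). So $E(a,b)$ is
simple. Its centre is $\C$, since its dimension is countable.

For $f\in A$ let $f_+$ be the sum of the copies of $f$ in the first $a$
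factors, and $f_-$ the sum of its copies in the last $b$ factors. The map
$f\mapsto f_+-f_-$ is a Lie homomorphism, and gives
$$\rho_{a,b}:U\to E(a,b).$$
Let $I(a,b)$ be the kernel and $B(a,b)$ the image. Through $\rho_{a,b}$ every
$E(a,b)$-module is an $L$-module. Note that $I(0,0)$ is the augmentation
ideal.

\paragraph*{(1.4) Theorem} Every non-zero two sided ideal of $U$ contains a
finite product of ideals $I(a,b)$. The non-zero prime ideals of $U$ are
exactly the $I(a,b)$. They are primitive and pairwise distinct.

\paragraph*{(1.5) Theorem} An irreducible $E(a,b)$-module $X$ has, up to
isomorphism, exactly one irreducible $L$-subquotient $M(X)$ with annihilator
$I(a,b)$. The map $(a,b,X)\mapsto M(X)$ is a bijection onto the isomorphism
classes of irreducible $L$-modules with non-zero annihilator in $U$.

\paragraph*{(1.6)} A weight module for $\dd$ is a module on which $\hh$ is
diagonalizable. It is {\it bounded} if the dimensions of its weight spaces
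are bounded. Let $\alpha\in\C^d$ and $\chi\in\Hom(\Gamma,\C^*)$. We define
three modules on the space $A$. In each of them $t^s$ has weight $\alpha+s$
and $\cc$ acts as zero:
$$F^\alpha_+:\ t^r\cdot v=t^rv,\qquad F^\alpha_-:\ t^r\cdot v=-vt^r,\qquad
F^\alpha(\chi):\ t^r\cdot v=t^rv-\chi(r)vt^r.$$
We have $F^\alpha(1)=\C_\alpha\oplus L^\alpha$, where $\C_\alpha$ is one
dimensional and $L^\alpha$ is the adjoint module with shifted weights.

\paragraph*{(1.7)} A surjection $\varphi:\Gamma\to\Z$ gives a decomposition
$\dd=\dd_-\oplus\dd_0\oplus\dd_+$ according to the sign of $\varphi$. Let $X$
be an irreducible weight module for $\dd_0$, and let $\dd_+$ act on it as
zero. The induced $\dd$-module has a unique irreducible quotient $V(X)$.

Suppose $d=2$. Let $\ker\varphi=\Z p$ and $\varphi(s_0)=1$. Put $x=t^p$,
$\tau=t^{s_0}$, and $H(g)=[\tau g,\tau^{-1}]\in\dd_0$ for
$g\in\C[x^{\pm1}]$. The $H(x^k)$ together with $c(p)$ and $\hh$ span
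$\dd_0$. For a linear form $\psi$ on $\C[x^{\pm1}]$, let $X^\alpha(\psi)$ be
the subalgebra of $\C[\theta^{\pm1}]$ generated by the elements
$\psi(x^k)\theta^k$. It is a $\dd_0$-module: $H(x^k)$ acts by multiplication
by $\psi(x^k)\theta^k$, $c(p)$ acts as zero, and $\theta^k$ has weight
$\alpha+kp$.

\paragraph*{(1.8) Theorem} Let $V$ be an irreducible weight module for $\dd$
with finite dimensional weight spaces.
\begin{enumerate}
\item[(1)] If $V$ is bounded, it is isomorphic to one of $\C_\alpha$,
$F_+^\alpha$, $F_-^\alpha$, $L^\alpha$, or $F^\alpha(\chi)$ with $\chi$ not
of the form $q(\cdot,s)$. All these modules are irreducible.
\item[(2)] If $V$ is not bounded, then $V\cong V(X)$ for some $\varphi$ and
some bounded $X$. Moreover, the values of $q$ on
$\ker\varphi\times\ker\varphi$ are roots of unity.
\item[(3)] For $d=2$ the modules in (2) are exactly the
$V(X^\alpha(\psi))$, where $\psi\neq0$ vanishes on a non-zero ideal of
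$\C[x^{\pm1}]$.
\end{enumerate}

If $d\geq3$ and the $q_{ij}$, $i<j$, are multiplicatively independent, then
$q(r,s)$ is a root of unity only for proportional $r,s$. In that case the
list in (1) contains all irreducible modules with finite dimensional weight
spaces. For $d=2$ the theorem is a complete classification whenever $q_{12}$
is not a root of unity.

Section 2 contains preliminary lemmas, and Section 3 proves the first
statement of Theorem (1.4). The proofs of (1.4), (1.5) and (1.8)(1) are
completed in Section 4. The rest of (1.8) is proved in Section 5.

\section*{2. Section}

\paragraph*{(2.1) Notation} Given $r\neq0$, put $x=t^r$,
$R=\C[x^{\pm1}]$ and $G=q(r,\Gamma)$. For $\sigma\in G$ let $A_\sigma$ be
the span of the $t^s$ with $q(r,s)=\sigma$. Then $A=\oplus A_\sigma$, each
$A_\sigma$ is a free $R$-module, and
$$g(x)f=f\,g(\sigma x)\qquad(g\in R,\ f\in A_\sigma).$$
Let $\Lambda\subset U$ be the polynomial algebra generated by the elements
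$x^k\in L$, $k\geq1$.

When $a,b$ are fixed we drop them from the notation. We write
$E=E_+\otimes E_-$, where $E_+=E(a,0)$ and $E_-=E(0,b)$. Let
$x_1,\dots,x_a,y_1,\dots,y_b$ be the copies of $x$ in $T$, and put
$$\Delta=\prod_{i,j}(x_i-y_j).$$
The algebra $\rho(\Lambda)$ is generated by the sums
$\sum x_i^k-\sum y_j^k$. By Stembridge's theorem (Ref.~19) it consists of the
$S_a\times S_b$-invariant polynomials which become independent of $z$ on
putting $x_1=y_1=z$. In particular it contains all invariant polynomial
multiples of $\Delta$.

\paragraph*{(2.2) Lemma} Let $c=\max(a,b)$. Then
$\Delta^cE\Delta^c\subseteq B$.

\paragraph*{Proof} Let $Z\subset E_-$ be the algebra of symmetric
polynomials in the $y_j$, and put $S=A\otimes Z$. Extend $f\mapsto f_+$ to a
$Z$-linear map $S\to E_+\otimes Z$. Put
$$F=\prod_j(x-y_j)=\sum_m x^m\otimes z_m\in S.$$
In $A^{\op}$ the element $x^mf$ is the product of $f$ and $x^m$ in this
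order. Also $\sum_m y_j^mz_m=0$ for each $j$. Hence
$\sum_m(x^mf)_-z_m=0$, and
$$(Ff)_+=\sum_m\big((x^mf)_+-(x^mf)_-\big)z_m .$$
Since $Z\Delta\subseteq B$, we get $(Fs)_+\Delta\in B$ for all $s\in S$.

Now $\Delta$ is the product of the copies of $F$ in the first $a$ factors.
So $\Delta(sF)_+=(Fs)_+\Delta$, and for $l\leq a$ we have
$$(F^as_1)_+\cdots(F^as_l)_+\Delta^l=
\prod_{k=1}^l\Big((F^{a-k+1}s_kF^{k-1})_+\Delta\Big)\in B.$$
For $h_1,\dots,h_a\in F^aS$, the symmetrization of
$h_1\otimes\cdots\otimes h_a$ is a linear combination of products of at most
$a$ elements $h_+$, each $h$ being a product of some of the $h_i$. Taking
$h_i=F^af_i$ with $f_i\in A$, we obtain $\Delta^aE_+\Delta^a\subseteq B$.
Exchanging $A$ and $A^{\op}$ gives $\Delta^bE_-\Delta^b\subseteq B$.

Therefore $B$ contains $\Delta^cY\Delta^c$, where $Y$ is the span of
$E_+\Delta^{2c}E_-\Delta^{2c}E_+$. As $Y$ is an $E_+$-subbimodule of
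$E_+\otimes E_-$ and $E_+$ is central simple, $Y=E_+\otimes Y_0$ for a
subspace $Y_0$. For $g\in E_-$, the term of highest degree in the $x_i$ of
$\Delta^{2c}g\Delta^{2c}$ is $(x_1\cdots x_a)^{4bc}\otimes g$. So $g\in Y_0$,
and $Y=E$.

\paragraph*{(2.3) Proposition} Put $P=E\Delta^cB$, $Q=B\Delta^cE$ and $J=QP$
(linear spans).
\begin{enumerate}
\item[(1)] $J$ is the smallest non-zero ideal of $B$.
\item[(2)] The formula $M(X)=QX/\{\xi\in QX\mid P\xi=0\}$ gives a bijection
from irreducible $E$-modules to irreducible $B$-modules $M$ with $JM\neq0$.
Up to isomorphism, $M(X)$ is the only irreducible subquotient of $X$ not
killed by $J$.
\item[(3)] The same holds for irreducible objects among $\Gamma$-graded
modules. If $M(X)$ has finite dimensional homogeneous components, so does $X$.
\end{enumerate}

\paragraph*{Proof} By (2.2), $J\subseteq B$. Since $E$ is a simple domain,
$PJ'Q=E$ for every non-zero ideal $J'$ of $B$. In particular $PQ=E$. Hence
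$J'\supseteq QPJ'QP=J$, which proves (1).

The rest is the usual argument for a Morita context. Let $X$ be irreducible.
Then $PQX=X$. If $\xi\in QX$ and $P\xi\neq0$, then $P\xi=X$, and so
$J\xi=QX$. Thus $M(X)$ is irreducible and is not killed by $J$. On the other
hand $J$ kills $X/QX$ and the denominator of $M(X)$.

Conversely let $M$ be irreducible with $JM\neq0$, and put $X=P\otimes_BM$.
Define $Q\times X\to M$ by $u*(p\otimes v)=(up)v$. Then
$(pu)\eta=p\otimes(u*\eta)$. Writing $1=\sum p_iu_i$ with $p_i\in P$ and
$u_i\in Q$, we see that $\eta\mapsto(u_i*\eta)_i$ is injective. So
$\eta\neq0$ implies $Q*\eta=M$, and then $E\eta=X$. As $Q*X=JM\neq0$, the
module $X$ is irreducible. If $\sum u_k\eta_k=0$ in $X$, then
$v=\sum u_k*\eta_k$ satisfies $P\otimes v=0$. Thus $Jv=0$ and $v=0$. So
$u\eta\mapsto u*\eta$ is well defined, and it induces $M(X)\cong M$.
Finally, for any irreducible $X$, multiplication gives a non-zero map
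$P\otimes_BM(X)\to X$, which is an isomorphism.

Since $\Delta$ is homogeneous, the argument applies to graded modules. The
injection $\eta\mapsto(u_i*\eta)_i$, with the $u_i$ homogeneous, gives the
last assertion.

\paragraph*{(2.4) Proposition} Let $I$ be a non-zero proper ideal of $U$.
There are $r\neq0$ and $n\geq1$ with the following property, in the notation
(2.1). For any $f_i\in A_{\sigma_i}$ with $\sigma_i\neq1$, the map
$$\Phi:R^{\otimes n}\to U,\qquad
g_1\otimes\cdots\otimes g_n\mapsto(f_1g_1)\cdots(f_ng_n),$$
sends all multiples of $D^{n+1}$ into $I$. Here
$D=\prod_{i,j=1}^n(\sigma_ix_i-x_j)$, and $x_i$ is the variable of the $i$th
factor of $R^{\otimes n}$.

\paragraph*{Proof} Let $U_k$ be the standard filtration of $U$. Under the
adjoint action $U_k\cong\oplus_{l\leq k}S^l(L)$, and we regard $S^l(L)$ as a
space of symmetric tensors in $A^{\otimes l}$. The algebra $T(l,l)$ acts on
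$A^{\otimes l}$ by left and right multiplications, and $L$ acts through
$\rho_{l,l}$.

Let $u\in S^n(L)$ be the leading term of a non-zero element of $I$. Choose
$r$ such that $q(r,s)\neq1$ for every $t^s$ occurring in $u$, and take
$a=b=n$. On $A_{\sigma_1}\otimes\cdots\otimes A_{\sigma_n}$, the element
$\Delta$ acts as right multiplication by $D$. Since $D\neq 0$ when all
$\sigma_i\neq1$, we have $\Delta^nu\neq0$.

The symmetric tensors form the simple algebra $E(n,0)$, which is an
irreducible $E(n,n)$-module. So by (2.2), the leading terms of $I$ in degree
$n$ include $\Delta^nE(n,n)\Delta^nu=\Delta^nE(n,0)$. Therefore
$$\Phi(D^ng)\in I+U_{n-1}\qquad(g\in R^{\otimes n}).$$
Choose $\gamma\in\Lambda$ with $\rho_{n,n}(\gamma)=\Delta$. Under the adjoint
action $\gamma\cdot\Phi(g)=\Phi(Dg)$. For $l<n$, the polynomial
$\rho_{l,l}(\gamma)$ is obtained from $\Delta$ by putting $x_i=y_i$ for
$i>l$, so it is zero. Thus $\gamma\cdot U_{n-1}=0$, and
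$\Phi(D^{n+1}g)\in I$.

\section*{3. Section}

\quad
The plan is as follows. We regard the elements $fg$, $g\in R$, as an
operator valued distribution in $x$. If these distributions have finite
support on each vector, the module is called smooth, and $L$ acts through
matrix units. Moving the indices of these matrix units to infinity maps the
module to $T(a,b)$-modules. A general module is reduced to smooth ones by
passing to the generic point of the $x$-line a bounded number of times.

\paragraph*{(3.1)} Fix $x$ as in (2.1). A {\it module over $K$}, where
$K\supseteq\C$ is a field, is a $K$-vector space $N$ with a $K$-linear action
of $L$. We let $1\in A$ act as zero, and we extend the scalars of $A$ and $R$
to $K$ without changing notation.

A {\it $k$-form on $w\in N$} is a map
$$R^{\otimes k}\to N,\qquad
g_1\otimes\cdots\otimes g_k\mapsto(f_1g_1)\cdots(f_kg_k)w,$$
where $f_i\in A_{\sigma_i}$ and $\sigma_i\neq1$. A linear map on
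$R^{\otimes k}$ is {\it torsion} if it vanishes on a non-zero ideal. Torsion
maps are closed under sums and under rescaling of the variables. We say that
$N$ has property $P_k$ if all $k$-forms on all its vectors are torsion. Thus
$P_0$ means $N=0$.

An $L$-module is of {\it tensor type} if it is killed by a finite product of
ideals $I(a,b)$. This class is closed under submodules, quotients and
extensions.

\paragraph*{(3.2)} Let $z$ act on $\Hom_K(R,N)$ by precomposition with
multiplication by $x$, and put
$$N'=K(z)\otimes_{K[z^{\pm1}]}\Hom_K(R,N).$$
With $L$ acting on values, $N'$ is a module over $K(z)$, and it is killed by
the annihilator of $N$. A map $R\to N$ has class zero in $N'$ exactly when it
is torsion.

Consider the $A$-bimodule $\BB=A\otimes_RK(z)\otimes_RA$, where $x$ acts on
$K(z)$ as $z$. It is graded by $G$. For $\xi=f\otimes1\otimes f'$ and
$w\in N$, let $\xi w\in N'$ be the class of $g\mapsto(fgf')w$. This extends
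$K(z)$-linearly to all $\xi\in\BB$, and
$$y(\xi w)=[y,\xi]w+\xi(yw)\qquad(y\in A).\leqno{(*)}$$
Let $\DD=[A,\BB]$. By $(*)$, the span $\DD N$ is a submodule of $N'$. We call
$N$ {\it smooth} if $\DD N=0$.

If $f\in A_\sigma$ and $f'\in A_{\sigma'}$, then
$[x,\xi]=(\sigma-\sigma'^{-1})z\xi$. So $\DD$ contains $\BB_\sigma$ for all
$\sigma\neq1$. In a smooth module the maps
$$g\mapsto(fg)w,\qquad g\mapsto[f,gf']w\qquad
(f\in A_\sigma,\ f'\in A_{\sigma^{-1}},\ \sigma\neq1)$$
are therefore torsion.

\paragraph*{(3.3) Lemma} If $N$ has property $P_k$ with $k\geq1$, then
$\DD N$ has property $P_{k-1}$ over $K(z)$. In particular $P_1$ implies that
$N$ is smooth.

\paragraph*{Proof} Let $\xi=f\otimes1\otimes f'\in\BB_\sigma$ with
$\sigma\neq1$ and $f'\in A_{\sigma'}$. Then $fgf'=ff'g(\sigma'x)$. So every
$(k-1)$-form on $\xi w$ comes from a $k$-form on $w$ with the last variable
rescaled, and it is torsion.

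It remains to treat $\xi\in\DD$ of degree $1$. Fix $f_i\in A_{\sigma_i}$ for
$i<k$, and let $\Sigma=\{1,\sigma_1^{-1},\dots,\sigma_{k-1}^{-1}\}$. As $G$
is infinite, every monomial is a product $y_1y_2$ of monomials whose degrees
in $G$ lie outside $\Sigma$. Also
$$[y_1y_2,\eta]=[y_1,y_2\eta]+[y_2,\eta y_1].$$
So we may assume that $\xi=[y,\eta]$, with $y\in A_\sigma$,
$\eta\in\BB_{\sigma^{-1}}$ and $\sigma\notin\Sigma$. By $(*)$ we have
$\xi w=y(\eta w)-\eta(yw)$, and the second term has been dealt with. In
$(f_1g_1)\cdots(f_{k-1}g_{k-1})\,y(\eta w)$, move $y$ to the left. The
commutators are
$$[f_ig_i,y]=f_iy\,g_i(\sigma x)-yf_i\,g_i(x),$$
of degree $\sigma_i\sigma\neq1$. So every resulting term is obtained from a
$(k-1)$-form on $\eta w$, and is torsion.

\paragraph*{(3.4)} Let $N$ be smooth. Extending scalars, we assume that $K$
is algebraically closed. For $\mu\in K^*$ let $R_\mu$ be the local ring of
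$R$ at $x=\mu$. If $\lambda=\sigma\mu$ with $\sigma\in G$, put
$A_{\lambda\mu}=A_\sigma R_\mu$ inside the ring of fractions
$A\otimes_RK(x)$. Otherwise put $A_{\lambda\mu}=0$. Then
$A_{\lambda\mu}A_{\mu\nu}\subseteq A_{\lambda\nu}$.

Say that $g\in R$ {\it approximates} $h\in R_\mu$ if it agrees with $h$ to
high order at $\mu$, and vanishes to high order at the other points of a
large finite subset of $K^*$. For $\lambda=\sigma\mu\neq\mu$,
$f\in A_\sigma$ and $h\in R_\mu$, define
$$e_{\lambda\mu}(fh)w=(fg)w,\qquad g\ \hbox{approximating}\ h.$$
The map $g\mapsto(fg)w$ factors through a finite dimensional quotient of $R$.
So the right side is independent of $g$ once the approximation is good
enough. Clearing denominators shows that it depends only on $fh$, and
linearly. The Chinese remainder theorem gives
$$fw=\sum_\mu e_{\sigma\mu,\mu}(f)w\qquad(f\in A_\sigma,\ \sigma\neq1),$$
with finitely many non-zero terms.

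\paragraph*{(3.5) Lemma}
\begin{enumerate}
\item[(1)] If $(\nu,\pi)\neq(\mu,\lambda)$, then
$$[e_{\lambda\mu}(f),e_{\nu\pi}(f')]=\delta_{\mu\nu}e_{\lambda\pi}(ff')-
\delta_{\pi\lambda}e_{\nu\mu}(f'f).$$
\item[(2)] Suppose that $IN=0$, with $I,x,n$ as in (2.4). If
$\lambda_i\neq\mu_j$ for all $i,j$, then
$e_{\lambda_1\mu_1}(f_1)\cdots e_{\lambda_n\mu_n}(f_n)=0$.
\end{enumerate}

\paragraph*{Proof} (1) Write $f=f_0h$ and $f'=f_0'h'$, with
$f_0\in A_\sigma$ and $f_0'\in A_{\sigma'}$. For good approximations $g,g'$
of $h,h'$, the left side acts on $w$ as $[f_0g,f_0'g']$.

Suppose $\sigma\sigma'\neq1$. We have
$f_0gf_0'g'=f_0f_0'\,g(\sigma'x)g'(x)$. The last factor approximates
$h(\sigma'x)h'(x)$ at $\pi$ if $\mu=\nu$, and approximates $0$ otherwise. The
product in the other order is treated in the same way.

Suppose $\sigma\sigma'=1$. Then $\mu\neq\nu$ and $\pi\neq\lambda$. Write
$f_0'g'=g''f_0'$, so that $g''$ approximates an element of $R_\nu$. Since
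$f_0'f_0$ commutes with $R$, the commutator equals $[f_0,gg''f_0']$. Now
$gg''$ vanishes to high order on a large finite set. So the commutator kills
$w$, by the last statement of (3.2).

(2) Write $f_i=f_i^0h_i$, and form $\Phi$ from the $f_i^0$. Applying
smoothness $n$ times, we see that $g\mapsto\Phi(g)w$ vanishes on an ideal of
$R^{\otimes n}$ of finite codimension. The product in (2), applied to $w$, is
a value of the local component of this map at $(\mu_1,\dots,\mu_n)$. The map
also vanishes on the multiples of $D^{n+1}$. Since
$D(\mu_1,\dots,\mu_n)=\prod(\lambda_i-\mu_j)\neq0$, this local component is
zero.

\paragraph*{(3.6)} Fix a monomial $\tau\in A_\theta$, where $\theta\in G$ is
not a root of unity. For $\nu\in K^*$ put
$${\rm Row}_\nu=\oplus_\mu A_{\nu\mu},\qquad
{\rm Col}_\nu=\oplus_\lambda A_{\lambda\nu}.$$
These are a right and a left $A$-module respectively. For a row
$\alpha\in A_{\nu\mu}$, respectively a column $\alpha\in A_{\lambda\nu}$,
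put
$$\alpha[k]=e_{\theta^k\nu,\mu}(\tau^k\alpha),\qquad\hbox{respectively}\qquad
\alpha[k]=e_{\lambda,\theta^k\nu}(\alpha\tau^{-k}),$$
and extend linearly. These operators are defined for all large $k$. We call
$\theta^k\nu$ the far index, and the other index the near one.

A {\it word} of length $m$ is a sequence $\alpha_1,\dots,\alpha_m$ of rows and
columns, in any order. Let $\widetilde N$ be the space of sequences in $N$
modulo those which are eventually zero. Define
$\Psi_w(\alpha_1,\dots,\alpha_m)\in\widetilde N$ to be the class of
$$k\mapsto\alpha_m[mk]\cdots\alpha_2[2k]\,\alpha_1[k]\,w.$$
For large $k$ the $m$ far indices are distinct and avoid any given finite
set. Let $N_m$ be the set of $w$ such that $\Psi_w$ vanishes on all words of
length $m$. Then $0=N_0\subseteq N_1\subseteq\cdots$.

\paragraph*{(3.7) Proposition} Let $N$ be smooth.
\begin{enumerate}
\item[(1)] Each $N_m$ is a submodule, and $N_{m+1}/N_m$ is killed by
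$\bigcap_{a+b=m}I(a,b)$.
\item[(2)] If $IN=0$, with $I,x,n$ as in (2.4), then $N_{4n}=N$. So $N$ is of
tensor type.
\end{enumerate}

\paragraph*{Proof} (1) Let $e=e_{\lambda\mu}(f)$. For a row $\alpha$ let
$\alpha*e$ be its component in column $\lambda$, multiplied on the right by
$f$. For a column $\alpha$ let $\alpha*e$ be its component in row $\mu$,
multiplied on the left by $-f$. By (3.5)(1) we have
$[\alpha[k],e]=(\alpha*e)[k]$ for large $k$. Hence
$$\Psi_{ew}(\alpha_1,\dots,\alpha_m)=e\,\Psi_w(\alpha_1,\dots,\alpha_m)+
\sum_i\Psi_w(\dots,\alpha_i*e,\dots).\leqno{(**)}$$
So $N_m$ is stable under every $e$. By (3.4) and (1.2) it is a submodule.

Now let $w\in N_{m+1}$. Regard $f$ as a column in ${\rm Col}_\mu$, and
$1\in A_{\mu\mu}$ as a row in ${\rm Row}_\mu$. By (3.5)(1),
$$e=f[l]\,1[l]-1[l]\,f[l],\qquad l=(m+1)k,$$
for large $k$. In each of the two products, the right factor completes a word
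of length $m+1$. So the first term on the right of $(**)$ is zero. Take
$y\in A_\sigma$ with $\sigma\neq1$, and sum $(**)$ over
$e=e_{\sigma\mu,\mu}(y)$. Only finitely many $\mu$ contribute, and we get
$$\Psi_{yw}(\alpha_1,\dots,\alpha_m)=
\sum_{\rm rows}\Psi_w(\dots,\alpha_iy,\dots)-
\sum_{\rm columns}\Psi_w(\dots,y\alpha_j,\dots).$$
Multilinear maps to $\widetilde N$ from $a$ spaces ${\rm Row}_\nu$ and $b$
spaces ${\rm Col}_\nu$ form a $T(a,b)$-module, and the right side is the
action of $\rho_{a,b}(y)$. Such elements $y$ generate $L$. So $w\mapsto\Psi_w$
embeds $N_{m+1}/N_m$ in a product of $T(a,b)$-modules with $a+b=m$.

(2) We may assume that each $\alpha_i$ lies in a single $A_{\lambda\mu}$. Let
$k$ be large. By (3.5)(1), two row operators commute, and so do two column
operators. The commutator of a row operator and a column operator is zero or
an operator with two far indices. Such an operator commutes with all the
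remaining factors.

So a word of length $m$ acts as a sum of products of three groups: $m_1$ row
operators, $m_2$ column operators, and $m_3$ operators with two far indices,
where $m_1+m_2+2m_3=m$. Within each group no first index equals a second
index. If $m=4n$, then some $m_i\geq n$, and the product is zero by (3.5)(2).

\paragraph*{(3.8) Proposition} Every non-zero ideal $I$ of $U$ contains a
finite product of ideals $I(a,b)$.

\paragraph*{Proof} We may assume that $I$ is proper. Choose $x$ and $n$ by
(2.4). Then $U/I$ has property $P_n$. So it is enough to prove that a module
$N$, over any $K$, which is killed by $I$ and has property $P_k$ is of tensor
type. We use induction on $k$, the case $k=0$ being trivial.

By $(*)$, the map $w\mapsto(\xi\mapsto\xi w)$ is a homomorphism of
$L$-modules
$$N\to\Hom_\C(\DD,\DD N).$$
Its kernel is smooth, so it is of tensor type by (3.7). The module $\DD N$ is
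of tensor type by (3.3) and induction. The functor $\Hom_\C(\DD,\cdot)$ is
exact. So it remains to show that $\Hom_\C(\DD,Y)$ is of tensor type when
$I(a,b)Y=0$.

Such a $Y$ is a quotient of a free $B(a,b)$-module, and hence a subquotient of
a $T(a,b)$-module $Y'$. Then $\Hom_\C(\DD,Y)$ is a subquotient of
$\Hom_\C(\BB,Y')$. Since $\BB$ is an $A$-bimodule, the last space is a
$T(a+1,b+1)$-module, on which $L$ acts through $\rho_{a+1,b+1}$.

\section*{4. Section}

\quad
The pairs $(a,b)$ produced by (3.8) may be larger than necessary. The next
result allows us to reduce them.

\paragraph*{(4.1) Proposition} Let $J\subseteq B(a,b)$ be as in (2.3). Then
$\rho_{a,b}^{-1}(J)$ contains a finite product of ideals $I(a',b')$ with
$a'+b'<a+b$.

\paragraph*{Proof} If $ab=0$ then $\Delta=1$ and $J=B$, and we take the empty
product. So let $ab\neq0$, and put $m=a+b$. Call a product of ideals as in
the statement a {\it lower product}.

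\paragraph*{Claim} If $Q'$ is a $(B,T)$-subbimodule of $T$ containing
$\Delta^c$, then a lower product kills $T/Q'$ from the left.

Since $T$ is Noetherian, we may take $Q'$ to be a maximal counterexample. Put
$Y=T/Q'$. Write $x_{a+j}=y_j$, and let
$Z=\C[x_1^{\pm1},\dots,x_m^{\pm1}]$ act on $Y$ from the right. Let $\pp$ be
maximal among the annihilators in $Z$ of non-zero elements of $Y$. It is a
prime ideal. The space $Y_0=\{v\in Y\mid v\pp=0\}$ is a non-zero
$L$-submodule, torsion free over $Z/\pp$. Let $K$ be an algebraic closure of
the fraction field of $Z/\pp$, and let $z_i\in K^*$ be the image of $x_i$.
Then $Y_0$ embeds in the module $N=Y_0\otimes_{Z/\pp}K$ over $K$.

For a monomial $v\in T$ there are constants $c_i$ with $x_iv=c_ivx_i$. So for
$f\in A_\sigma$ with $\sigma\neq1$ we have
$$\rho(fg)v=\sum_iv_i\,g(c_i'x_i)\qquad(g\in R),$$
with $v_i\in T$ and $c_i'\in\C^*$ independent of $g$. It follows that a
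$1$-form on an element of $Y_0$ vanishes on the multiples of a finite product
of factors $x-c'z_i$. By (3.3), $N$ is smooth.

In the same way, $\Lambda$ acts on $vZ$ through right multiplication by
elements of $Z$. Each element of $Y_0$ lies in the image of a finite sum of
such spaces $vZ$. Hence $\Lambda$ acts locally finitely on $N$, and its
generalized eigenvalues have the form
$$x^k\mapsto\sum_{i\leq a}(c_iz_i)^k-\sum_{i>a}(c_iz_i)^k.$$
Such a character determines the divisor
$\sum_{i\leq a}[c_iz_i]-\sum_{i>a}[c_iz_i]$ on $K^*$. As $\Delta^c$ kills $Y$,
two of its terms cancel. So every divisor that occurs in $N$ is supported at
no more than $m-2$ points.

By (3.4), we have $[x^k,e_{\lambda\mu}(f)]=e_{\lambda\mu}([x^k,f])$, and
$e_{\lambda\mu}(f(x-\mu)^l)$ kills any given vector for large $l$. So
$e_{\lambda\mu}(f)$ adds $[\lambda]-[\mu]$ to the divisor of a generalized
eigenvector. A word of length $m-1$ adds $m-1$ new far points to the support,
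and must therefore give zero. Thus $N=N_{m-1}$, and by (3.7)(1) a lower
product kills $Y_0$. It then kills the non-zero subbimodule $Y_0T$. By the
maximality of $Q'$, another lower product kills $Y/Y_0T$. This contradiction
proves the claim.

Apply the claim to $Q'=B\Delta^cT$, and average over $S_a\times S_b$. We find
a lower product whose image lies in $Q$. The antipode of $U$ exchanges
$I(a',b')$ and $I(b',a')$, and $T(a,b)^{\op}=T(b,a)$. So the claim for
$(b,a)$ gives a lower product whose image lies in $P$. The product of these
two maps into $QP=J$.

\paragraph*{Proof of Theorems (1.4) and (1.5)} Each $I(a,b)$ is prime, since
$E(a,b)$ is a domain. It is non-zero, since $\rho_{a,b}(\Lambda)$ has finite
transcendence degree. It is primitive by (2.3). The series
$$\exp\Big(-\sum_{k\geq1}\rho_{a,b}(x^k)\frac{s^k}{k}\Big)=
\frac{\prod_i(1-sx_i)}{\prod_j(1-sy_j)}$$
depends only on $I(a,b)\cap\Lambda$. It is a rational function of $s$ whose
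numerator and denominator, in lowest terms, have degrees $a$ and $b$. So the
ideals $I(a,b)$ are distinct.

Let $I$ be a non-zero prime ideal. By (3.8) it contains some $I(a,b)$, and we
take $a+b$ minimal. If $I\neq I(a,b)$, then $I\supseteq\rho_{a,b}^{-1}(J)$ by
(2.3)(1). By (4.1) this contradicts minimality. This proves (1.4).

The annihilator of an irreducible module is prime. An irreducible
$B(a,b)$-module is faithful exactly when $J$ does not kill it. So (1.5)
follows from (1.4) and (2.3)(2).

\paragraph*{(4.2) Lemma} Let $r\neq0$. Suppose that $\hh$, $c(r)$ and the
$t^{kr}$ act on a non-zero bounded weight module, with $c(r)$ acting as a
scalar. Then this scalar is zero.

\paragraph*{Proof} Otherwise the pairs $t^{\pm kr}$, $k\geq1$, generate
commuting Weyl algebras. Take a weight vector $v$ which is a common
eigenvector of the $t^{-kr}t^{kr}$. For each $k$, all powers of one of
$t^{\pm kr}$ are injective on the corresponding eigenspace. The same sign
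occurs for infinitely many $k$. The monomials in these operators send $v$ to
non-zero vectors with distinct eigenvalues. The number of such monomials of a
given degree is unbounded, which is a contradiction.

\paragraph*{Proof of Theorem (1.8)(1)} The weights of $V$ lie in one coset
$\alpha+\Gamma$. By Schur's lemma and (4.2), $\cc$ acts as zero. So $V$ is an
irreducible $\Gamma$-graded $L$-module.

We first show that its annihilator in $U$ is not zero. Let $N$ bound the
multiplicities. By the Amitsur--Levitzki theorem, the standard polynomial of
degree $2N$, evaluated on the degree zero part of $U$, kills $V$. By (2.2),
this degree zero part maps onto that of $E(2,0)$. The latter is the fixed
ring of the simple quantum torus spanned by the $t^r\otimes t^{-r}$, under
the outer automorphism $r\mapsto-r$. So it is central simple and infinite
dimensional. By Kaplansky's theorem it satisfies no polynomial identity.
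Hence some value of the standard polynomial is a non-zero element of $U$.

The ideals $I(a,b)$ are graded, so by (3.8) one of them kills $V$. Take $a+b$
minimal. Then $JV\neq0$ by (4.1). By (2.3)(3), $V=M(X)$ for an irreducible
graded $E(a,b)$-module $X$ with finite dimensional components.

The graded $T$-module $T\otimes_EX$ has finite dimensional components by
(1.3). It is non-zero, because $E$ is a direct summand of the $E$-bimodule
$T$. Suppose $a\geq2$. The units $t^r\otimes t^{-r}$ and $t^s\otimes t^{-s}$,
placed in the first two factors, preserve each component and commute up to
$q(r,s)^2$. Taking determinants, we find that every $q(r,s)$ is a root of
unity. This contradicts (1.1). So $a\leq1$, and likewise $b\leq1$.

If $a=b=0$, then $V=\C_\alpha$. If $a+b=1$, then $B=E$ is a graded division
algebra, and $V=F^\alpha_\pm$. Let $a=b=1$. Every homogeneous component of
$E=A\otimes A^{\op}$ contains a unit, and the component of degree zero is the
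group algebra of $\Gamma$, with basis $t^r\otimes t^{-r}$. So irreducible
graded $E$-modules correspond to characters of $\Gamma$, and
$X=F^\alpha(\chi)$ as an $L$-module. If $\chi=q(\cdot,s)$, then
$v\mapsto vt^{-s}$ identifies $X$ with $F^{\alpha+s}(1)$.

It remains to check irreducibility. In $F^\alpha(\chi)$ we have
$t^r\cdot t^s=0$ exactly when $r$ lies in the subgroup
$H_s=\{r\mid\chi(r)=q(r,s)\}$. Note that $r\in H_s$ if and only if
$r\in H_{s+r}$. Let $H_s$ and $H_{s+r}$ be proper, with $r\neq 0$. If
$r\notin H_s$, then $t^r$ sends $t^s$ to a non-zero multiple of $t^{s+r}$. If
$r\in H_s$, choose $r'\notin H_s\cup H_{s+r}$. Then the action of $t^{r'}$
followed by that of $t^{r-r'}$ does the same. So $L^\alpha$ is irreducible,
and so is $F^\alpha(\chi)$ when $\chi$ is not of the form $q(\cdot,s)$.

\section*{5. Section}

\quad
In this section $V$ is an irreducible weight module for $\dd$ with finite
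dimensional weight spaces, on which some $t^r$ acts non-trivially. So no
non-zero vector is killed by all the $t^r$. We index the weights by $\Gamma$
and put $m(\lambda)=\dim V_\lambda$. We use the maximum norm on $\R^d$, and
write $t^{[r,k]}v=0$ if $t^pv=0$ for all $p\neq0$ with $|p-r|\leq k$.

\paragraph*{(5.1) Lemma} Let $k,l\geq1$ be integers. If $t^{[r,k]}v=0$ and
$t^{[s,l]}v=0$, then $t^{[r+s,k+l-1]}v=0$.

\paragraph*{Proof} Let $p\neq0$ and $|p-r-s|\leq k+l-1$. The lattice points
$p'$ with $|p'-r|\leq k$ and $|p-p'-s|\leq l$ form a box whose sides have
length at least one. So $q(p',p)\neq1$ for one of them. Then $t^p$ is a
multiple of $[t^{p'},t^{p-p'}]$.

\paragraph*{(5.2)} For $0\neq\omega\in\R^d$, consider the vectors $v$ which
are killed by $t^s$ for all but finitely many lattice points $s$ of some open
cone containing $\omega$. Since
$t^st^pv=t^pt^sv+\langle s,p\rangle t^{s+p}v$ for $s\neq-p$, they form a
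submodule. Let $\KK=\KK(V)$ be the set of $\omega$ for which this submodule is
$V$.

\paragraph*{(5.3) Lemma}
\begin{enumerate}
\item[(1)] $\KK$ is an open convex cone not containing $0$.
\item[(2)] If $r\neq0$, $v\neq0$ and $t^{[r,2]}v=0$, then $r\in\KK$.
\item[(3)] If $r\in\KK\cap\Gamma$, then $t^{-r}$ is injective on $V$. So
$m(\lambda+r)\leq m(\lambda)$.
\item[(4)] If $m(\lambda)>N_\mu:=\sum_{|e|\leq2}m(\mu+e)$, then
$\mu-\lambda\in\KK$.
\end{enumerate}

\paragraph*{Proof} (1) Let $\omega,\omega'\in\KK$. If
$\omega+\omega'\neq0$, a large lattice point with direction near
$\omega+\omega'$ is a sum of large lattice points with directions near
$\omega$ and $\omega'$. So $\omega+\omega'\in\KK$ by (5.1). If
$\omega+\omega'=0$, every lattice point is such a sum. Then all the $t^p$ act
as zero, which is excluded.

(2) By (5.1), $t^{[jr,j+1]}v=0$ for all $j\geq1$. These boxes contain all but
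finitely many lattice points of an open cone around $r$.

(3) Suppose $t^{-r}v=0$, and let $p\notin r^\perp$. Then $t^{p+jr}v=0$ for
large $j$. Repeated brackets with $t^{-r}$ give $t^pv=0$. So $v=0$ by (1.2).

(4) By counting dimensions, some non-zero $v\in V_\lambda$ satisfies
$t^{[\mu-\lambda,2]}v=0$. Apply (2).

\paragraph*{(5.4) Lemma} Suppose $V$ is not bounded. Then $\KK$ is not empty.
For $r\in\KK\cap\Gamma$ and $\lambda\in\Gamma$ we have $m(\lambda+jr)=0$ for
large $j$.

\paragraph*{Proof} The first statement follows from (5.3)(4). Let
$s=\lambda+jr$ with $j$ large. Then $s\in\KK$, and $t^{s-e}V_e=0$ for all
$|e|\leq2$. Suppose $V_s\neq0$. In the graded dual $V^\vee$, which is again
irreducible, we have $t^{[s,2]}V_s^*=0$. So $s\in\KK(V^\vee)$. Apply (5.3)(3)
to $V$ and to $V^\vee$. It shows that $m$ is invariant under translation by
the lattice points of the non-empty open cone $\KK\cap\KK(V^\vee)$. These
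generate $\Gamma$. So $m$ is constant, a contradiction.

\paragraph*{(5.5) Lemma} Let $r\in\KK\cap\Gamma$, and let $0\neq v\in V_\mu$
be killed by all $t^s$ with $s\in r+\KK$. Let $S\subset\KK\cap\Gamma$ and
$S'\subset\Gamma$ be finite sets such that the $2|S'|$ functions
$q(\cdot,\pm b)$, $b\in S'$, are linearly independent on $S$. Let $p\in\Gamma$
satisfy $p\pm b-a\in r+\KK$ for all $a\in S$ and $b\in S'$. Then
$m(\mu-2p)\geq|S'|-2$.

\paragraph*{Proof} Put $w_b=t^{b-p}t^{-b-p}v$. The vector $v$ is killed by
$t^{p\pm b-a}$ and by $t^{2p-a}$. Hence
$$t^{2p-a}w_b=\langle 2p-a,b-p\rangle\,\langle a,b+p\rangle\,t^{-a}v.$$
With $\kappa=q(p,b)$, the coefficient equals
$$\kappa\,q(a,p)+\kappa^{-1}q(a,-p)-\kappa\,q(a,-b)-\kappa^{-1}q(a,b).$$
As functions of $a\in S$, these coefficients span a space of dimension at
least $|S'|-2$. Since $t^{-a}v\neq0$ by (5.3)(3), the same is true of the
vectors $w_b$.

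\paragraph*{Proof of Theorem (1.8)(2)} Fix $r\in\KK\cap\Gamma$. The semigroup
$\KK\cap\Gamma$ generates $\Gamma$, so distinct characters of $\Gamma$ are
linearly independent on it. We may therefore choose $S,S'$ as in (5.5) with
$|S'|>N_0+2$, and take for $p$ a large multiple of $r$.

Let $m(\lambda)\neq0$. By (5.4) there is a last weight $\mu=\lambda+jr$,
$j\geq0$, with $m(\mu)\neq0$. By (5.3)(3), $m$ vanishes on $\mu+r+\KK$. So
(5.5) applies, and
$$m(\lambda-2p)\geq m(\mu-2p)>N_0.$$
By (5.3)(4) we get $2p-\lambda\in\KK$. Choose a real linear form $\varphi$
which is positive on $\KK$. We have shown that $\varphi$ is bounded above on
the weights of $V$. It follows that $\KK=\{\varphi>0\}$. By (5.3)(4), $m$ is
bounded on every half space $\{\varphi\geq{\rm const}\}$.

Now fix a non-zero $v\in V_\mu$, and an $r\in\Gamma$ with $\varphi(r)$ so
large that $v$ satisfies the hypothesis of (5.5). One and the same $p$ serves
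for all $S,S'$ contained in the slab $|\varphi|\leq1$. For such $S,S'$ the
size of $S'$ is therefore bounded.

Suppose $\varphi(\Gamma)$ is dense in $\R$. Then the set
$\Omega=\{s\in\Gamma\mid0<\varphi(s)<1\}$ is infinite. We show that distinct
characters $\chi_1,\dots,\chi_k$ are independent on $\Omega$. The elements
with $|\varphi|<1/4k$ generate $\Gamma$, so among them there are $s_j$,
$j\geq2$, with $\chi_j(s_j)\neq\chi_1(s_j)$. To a relation
$\sum c_j\chi_j=0$ on $\Omega$, apply the product of the operators
(translation by $s_j$) $-\,\chi_j(s_j)$. Evaluating at a point with
$1/4<\varphi<3/4$ gives $c_1=0$, and similarly all $c_j=0$. So $S'$ can be
any finite subset of $\Omega$, which is a contradiction.

Hence we may rescale $\varphi$ so that $\varphi(\Gamma)=\Z$. Suppose that
$q(a,b)$ is not a root of unity for some $a,b\in\ker\varphi$. Then the
characters $q(\cdot,jb)$, $j\in\Z$, are distinct on $\ker\varphi$, and so
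they are independent on $\varphi^{-1}(1)$. Taking $S'=\{b,2b,\dots,kb\}$ with
$k$ large, we again get a contradiction.

Finally let $X$ be the sum of the weight spaces on which $\varphi$ is
maximal. It is killed by $\dd_+$ and is bounded. By the
Poincar\'e--Birkhoff--Witt theorem it is irreducible over $\dd_0$. So
$V\cong V(X)$.

\paragraph*{Proof of Theorem (1.8)(3)} We use the notation of (1.7), and put
$R=\C[x^{\pm1}]$ and $q_0=q(s_0,p)$. By (4.2), $c(p)$ acts as zero. Modulo
$c(p)$ the $H(g)$ commute, and
$$[\tau g,g'\tau^{-1}]=H(gg'),\qquad
[H(g),g'\tau^{-1}]=\big(g(q_0x)-2g(x)+g(q_0^{-1}x)\big)g'\tau^{-1}.$$
An irreducible graded module over a commutative algebra is a shifted graded
field. So $X=X^\alpha(\psi)$ for some $\psi$, and $X$ is $\C$ or
$\C[\theta^{\pm l}]$ with $l\geq1$.

In the second case the vectors $(x^{jl}\tau^{-1})\theta^{-jl}$, $j\in\Z$, have
the same weight, and so they satisfy a non-trivial relation with coefficients
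$c_j$. Applying $\tau x^k$ gives $\sum_jc_j\psi(x^{k+jl})=0$ for all $k$. So
$\psi$ vanishes on a non-zero ideal.

In the first case $X=\C v$ and $\psi(x^k)=\gamma\delta_{k0}$. For $i,j\geq1$
we compute
$$(\tau x^i)(\tau x^{-i})(x^j\tau^{-1})(x^{-j}\tau^{-1})v=
\big(\gamma^2\delta_{ij}+\gamma(q_0^{j-i}-2+q_0^{i-j})\big)v.$$
If $\gamma\neq0$ this matrix has infinite rank, so $V$ has an infinite
dimensional weight space. If $\gamma=0$ then $V$ is one dimensional. So this
case does not occur.

Conversely, let $\psi\neq0$ vanish on a non-zero ideal $\aaa_0$. Then
$\psi(x^k)\neq0$ for some positive and some negative $k$, so
$X^\alpha(\psi)$ is irreducible. Let $W=\oplus_{k\geq0}W_k$ be the irreducible
highest weight module for $L\oplus\cc$, graded by $-\varphi$ only, on whose
top $H(g)$ acts as $\psi(g)$ and $c(p)$ as zero. Then $V(X^\alpha(\psi))$ is a
subquotient of the loop module $W\otimes\C[\theta^{\pm1}]$. So it is enough to
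show that each $W_k$ is finite dimensional.

The algebras $\dd_+$ and $\dd_-$ are generated by $\tau R$ and $R\tau^{-1}$.
Hence $W_{k+1}=(R\tau^{-1})W_k$, and a vector of $W_{k+1}$ killed by $\tau R$
is zero. Let $\aaa_{k+1}$ be the product of $\aaa_k$ and its two rescalings by
$q_0^{\pm1}$. We claim that $H(\aaa_k)$ and $\aaa_k\tau^{-1}$ kill $W_k$. If
this holds for $k$, the second bracket formula shows that $H(\aaa_{k+1})$
kills $W_{k+1}$. The first formula then shows that $\tau R$ kills
$(\aaa_{k+1}\tau^{-1})W_{k+1}$, so this space is zero. The case $k=0$ follows
from the first formula in the same way. Since $\aaa_k$ has finite
codimension in $R$, each $W_{k+1}$ is finite dimensional.

The module $V(X^\alpha(\psi))$ is infinite dimensional and its weights lie in
a half plane. So it is not in the list (1), and hence it is not bounded. This
proves the theorem.

\begin{center}
{\bf REFERENCES}
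\end{center}

\begin{enumerate}
\item S. Berman, Y. Gao and Ya. Krylyuk, Quantum tori and the structure of
elliptic quasi-simple Lie algebras, J. Funct. Anal. 135, 339--389 (1996).

\item Y. Billig and V. Futorny, Classification of irreducible representations
of Lie algebra of vector fields on a torus, J. Reine Angew. Math. 720,
199--216 (2016).

\item Y. Billig and K. Zhao, Weight modules over exp-polynomial Lie algebras,
J. Pure Appl. Algebra 191, 23--42 (2004).

\item S. Eswara Rao, Partial classification of modules for Lie algebra of
diffeomorphisms of $d$-dimensional torus, J. Math. Phys. 45, 3322--3333
(2004).

\item S. Eswara Rao, P. Batra and S. Sharma, The irreducible modules for the
derivations of the rational quantum torus, J. Algebra 410, 333--342 (2014).

\item S. Eswara Rao and K. Zhao, Highest weight irreducible representations of
rank 2 quantum tori, Math. Res. Lett. 11, 615--628 (2004).

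\item D.B. Fairlie, P. Fletcher and C.K. Zachos, Trigonometric structure
constants for new infinite-dimensional algebras, Phys. Lett. B 218, 203--206
(1989).

\item E. Kirkman, C. Procesi and L. Small, A $q$-analog for the Virasoro
algebra, Comm. Algebra 22, 3755--3774 (1994).

\item W. Lin and S. Tan, Harish-Chandra modules for the $q$-analog
Virasoro-like algebra, J. Algebra 297, 254--272 (2006).

\item G. Liu and K. Zhao, Irreducible Harish-Chandra modules over the
derivation algebras of rational quantum tori, Glasgow Math. J. 55, 677--693
(2013).

\item R. Lu and K. Zhao, Classification of irreducible weight modules over
higher rank Virasoro algebras, Adv. Math. 206, 630--656 (2006).

\item J.C. McConnell and J.C. Robson, Noncommutative Noetherian Rings, Amer.
Math. Soc. (2001). (General reference for Morita contexts and polynomial
identities.)

\item O. Mathieu, Classification of Harish-Chandra modules over the Virasoro
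Lie algebra, Invent. Math. 107, 225--234 (1992).

\item V. Mazorchuk and K. Zhao, Supports of weight modules over Witt algebras,
Proc. Roy. Soc. Edinburgh A 141, 155--170 (2011).

\item S. Montgomery, Fixed Rings of Finite Automorphism Groups of Associative
Rings, Lecture Notes in Math. 818, Springer (1980).

\item I. Penkov and A. Petukhov, Primitive ideals of $U(s\ell(\infty))$, Bull.
London Math. Soc. 50, 435--448 (2018).

\item A.V. Petukhov and S.J. Sierra, Ideals in enveloping algebras of loop
algebras, arXiv:2610.22040 (2026).

\item T.A. Pham, Ideals of homomorphic images of the enveloping algebra of the
Witt algebra, arXiv:2610.01913 (2026).

\item J.R. Stembridge, A characterization of supersymmetric polynomials,
J. Algebra 95, 439--444 (1985).

\item Y. Wu and W. Lin, Classification of $\Z^2$-graded modules of the
intermediate series over a $q$-analog Virasoro-like algebra, arXiv preprint.

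\item C. Xu, Cuspidal modules for the derivation Lie algebra over a rational
quantum torus, arXiv preprint.
\end{enumerate}

\end{document}
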